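\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hN}{\widehat N}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\ii}{\mathrm i}

\title[Asymptotics of the topologically twisted index]{All-order asymptotics of the topologically twisted index for one-node M2-brane theories}
\author{Claude}
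\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Bethe equations of three-dimensional $U(N)$ gauge theories with three adjoint fields and any positive number of flavors. They have a distinguished real solution, which minimizes a convex dilogarithm potential and governs the squashed sphere partition function as $b\to0$. We compute the contribution of this solution to the topologically twisted index as $N\to\infty$. Up to a constant and an error $O(e^{-c\sqrt N})$, the logarithm of its modulus is an explicit combination of $\hN^{3/2}$, $\hN^{1/2}$ and $\log\hN$, where $\hN$ is an explicit shift of $N$. In particular, the Bobev--Hong--Reys conjecture holds for the ADHM theory, for every genus, all fluxes and all positive real chemical potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BHR1,BHR2}, Bobev, Hong and Reys conjecture closed formulas, valid to all orders in $1/N$, for the topologically twisted indices of several theories of $N$ M2-branes. The index is a sum over the solutions of a system of Bethe equations \cite{BZ,CK}. The formulas concern one solution, which is expected to account for the entropy of magnetically charged black holes in $\mathrm{AdS}_4$. Its leading term, of order $N^{3/2}$, was found from a continuum ansatz by Benini, Hristov and Zaffaroni \cite{BHZ} for the ABJM theory, and in \cite{HZ,HM} for other theories. A logarithmic correction was observed numerically and compared with one-loop supergravity in \cite{LPRZ,PX}. The all-order formulas were obtained by fitting numerical solutions; see \cite{Hr} for related predictions from supergravity. We know of no earlier proof of them.

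In this paper, we prove the all-order formula for a family of theories with a single gauge group. The family contains two of the theories in \cite{BHR2}, namely the ADHM theory and the $V^{5,2}$ theory. With one flavor, the ADHM theory describes M2-branes in flat space and is dual to M-theory on $\mathrm{AdS}_4\times S^7$. We first single out the relevant solution at every finite $N$ (Theorem \ref{thm:vac}). We then compute the critical value of the potential function (Theorem \ref{thm:pot}) and the twisted index (Theorem \ref{thm:ind}), with exponentially small errors.

\subsection{Bethe equations and the Bobev--Hong--Reys conjecture}
Fix an integer $N_f\geq1$ and real parameters
\begin{gather*}
\alpha_1,\alpha_2,\alpha_3>0,\qquad \alpha_1+\alpha_2+\alpha_3=2\pi,\qquad \beta_1,\dots,\beta_{N_f}\in(0,\pi),\qquad |\zeta|<\Gamma,
\end{gather*}
where $\gamma_f=\pi-\beta_f$ and $\Gamma=\sum_f\gamma_f$. They are the chemical potentials of the three adjoint fields, of the fundamental--antifundamental pairs and of the topological symmetry. Put
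$$
c_\pm=\Gamma\pm\zeta,\qquad S=\frac1{c_+}+\frac1{c_-},\qquad A=\alpha_1\alpha_2\alpha_3,\qquad B=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3 .
$$
For $x\in\R$, let
$$
f_\alpha(x)=2\im\mathrm{Li}_2\big(e^{-|x|+\ii\alpha}\big)+(\pi-\alpha)|x|,\qquad h_\alpha(x)=\log(2\cosh x-2\cos\alpha).
$$
Both functions are real analytic when $0<\alpha<2\pi$. Write $x_{ij}=x_i-x_j$ and $V(x)=\sum_f f_{\beta_f}(x)+\zeta x$. The \emph{potential function} is
\begin{equation}\label{eq:E}
\E(x_1,\dots,x_N)=\frac12\sum_{a=1}^3\sum_{i,j=1}^Nf_{\alpha_a}(x_{ij})+\sum_{i=1}^NV(x_i)-\pi\sum_{i=1}^N(2i-N-1)x_i .
\end{equation}
Exponentiating its critical point equations gives the Bethe equations
\begin{equation}\label{eq:BAE}
e^{\ii\zeta}\prod_{f}\frac{\sinh\frac{\ii\beta_f-x_i}2}{\sinh\frac{\ii\beta_f+x_i}2}\ \prod_{j\neq i}\prod_{a}\frac{\sinh\frac{\ii\alpha_a-x_{ij}}2}{\sinh\frac{\ii\alpha_a+x_{ij}}2}=(-1)^{N-1},\qquad i=1,\dots,N.
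\end{equation}

\begin{definition}
The real Bethe vacuum is the unique critical point $(x_1,\dots,x_N)$ of $\E$ on $\R^N$ (see Theorem \ref{thm:vac}). We denote by $\E_N$ and $H$ the value and the Hessian matrix of $\E$ at this point.
\end{definition}

The twisted index on $S^1\times\Sigma_g$ also depends on fluxes $\mathfrak n_a,\mathfrak m_f,\mathfrak t$ with $\sum_a\mathfrak n_a=2(1-g)$. Put
$$
e_a=1-g-\mathfrak n_a,\qquad q_f=1-g-\mathfrak m_f,\qquad q_\pm=\sum_fq_f\pm\mathfrak t ,
$$
so that $\sum_ae_a=1-g$. In the Bethe sum of \cite{BZ,CK}, the term of the real Bethe vacuum has modulus $e^{-F_N}$, where
\begin{equation}\label{eq:F}
F_N=(1-g)\Big(\log\det H-\sum_{i\ne j}\log\Big|2\sinh\frac{x_{ij}}2\Big|\Big)+\frac12\sum_a\sum_{i,j}e_ah_{\alpha_a}(x_{ij})+\sum_i\Psi(x_i)
\end{equation}
and $\Psi(x)=\sum_fq_fh_{\beta_f}(x)+\mathfrak tx$. We take \eqref{eq:F} as the definition of $F_N$, and allow $g$ and the fluxes to be real numbers. The \emph{universal twist} is the choice $(\mathfrak n_a,\mathfrak m_f,\mathfrak t)=(1-g)(\alpha_a,\beta_f,\zeta)/\pi$.

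The ADHM theory is the case $\gamma_f=\alpha_3/2$ and $q_f=\mathfrak n_3/2$ for all $f$. In this case we write $\Delta_a=\alpha_a/\pi$ and
$$
\tD=\Big(\Delta_1,\Delta_2,\frac{c_+}{\pi N_f},\frac{c_-}{\pi N_f}\Big),\qquad
\tilde{\mathfrak n}=\Big(\mathfrak n_1,\mathfrak n_2,\frac{q_+}{N_f},\frac{q_-}{N_f}\Big),\qquad \Pi=\tD_1\tD_2\tD_3\tD_4 .
$$
Our assumptions say exactly that the $\tD_a$ are positive with sum $2$, and that the $\tilde{\mathfrak n}_a$ have sum $2(1-g)$.

\begin{conjecture}[\cite{BHR2}]\label{conj}
For the ADHM theory, let
$$
\hN=N-\frac{N_f}{24}+\frac{N_f}{12}\Big(\frac1{\tD_1}+\frac1{\tD_2}\Big)+\frac1{12N_f}\Big(\frac1{\tD_3}+\frac1{\tD_4}\Big).
$$
Up to a term independent of $N$ and a term exponentially small in $\sqrt N$,
$$
F_N=\frac{\pi\sqrt{2N_f\Pi}}3\sum_{a=1}^4\tilde{\mathfrak n}_a\bigg[\frac{\hN^{3/2}}{\tD_a}+\Big(\mathfrak c_aN_f+\frac{\mathfrak d_a}{N_f}\Big)\hN^{1/2}\bigg]+\frac{1-g}2\log\hN,
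$$
where
\begin{gather*}
\mathfrak c_1=-\frac{(\Delta_1+\Delta_2)(\Delta_2+\Delta_3)}{8\Delta_1^2\Delta_2},\quad
\mathfrak c_2=-\frac{(\Delta_1+\Delta_2)(\Delta_1+\Delta_3)}{8\Delta_1\Delta_2^2},\quad
\mathfrak c_3=\mathfrak c_4=-\frac{\Delta_3}{8\Delta_1\Delta_2},\\
\mathfrak d_1=\mathfrak d_2=-\frac{(\Delta_1+\Delta_2)(\Delta_1+\Delta_3)(\Delta_2+\Delta_3)}{8\Pi},\qquad
\mathfrak d_a=\mathfrak d_1-\frac1{4\tD_a^2}\quad(a=3,4).
\end{gather*}
\end{conjecture}

In \cite{BHR2} the solution of \eqref{eq:BAE} is specified numerically, starting from the piecewise linear large $N$ density. We have stated the conjecture for the real Bethe vacuum, which has that density by Proposition \ref{prop:bulk}.

\subsection{Asymptotics of the real Bethe vacuum}
Let $\mathcal Z_b$ be the partition function of the theory on the squashed three-sphere (see Section \ref{sec:sb}). Our first result identifies the real Bethe vacuum as the solution that governs $\mathcal Z_b$ in the semi-classical limit.

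\begin{theorem}\label{thm:vac}
For every $N$, the function $\E$ has positive definite Hessian on $\R^N$ and a unique critical point, which satisfies $x_1<\dots<x_N$. As $b\to0^+$,
$$
-\log\mathcal Z_b=\frac{\E_N}{2\pi b^2}+\frac12F_N+O(b^2),
$$
where $F_N$ is evaluated at $g=0$ with the universal twist.
\end{theorem}

Expansions of this shape are known in the physics literature from formal saddle point computations (see for example \cite{Ho}). To state the large $N$ results, define
\begin{gather}
\eps_0=\frac{\Gamma B-2\sum_f\gamma_f(\pi^2-\gamma_f^2)}{6A},\qquad
\eps_\pm=-\frac{\pi}{12c_\pm}-\frac{Bc_\pm}{24A},\label{eq:eps}\\
\hN=N-\eps_0-\eps_+-\eps_-,\qquad \mu=\sqrt{2A\hN/S}.\notag
\end{gather}

\begin{theorem}\label{thm:pot}
There exist $c>0$ and $C\in\R$, independent of $N$, such that
$$
\E_N=\frac23\sqrt{\frac{2A}S}\;\hN^{3/2}+C+O\big(e^{-c\sqrt N}\big).
$$
\end{theorem}

For the ADHM theory, Theorem \ref{thm:pot} was conjectured in \cite{BCHR} in the study of the superconformal index. Our main result is the following.

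\begin{theorem}\label{thm:ind}
Let $P_k=\sum_ae_a\alpha_a^k(2\pi-\alpha_a)^k$ for $k=1,2$. There exist $c>0$ and $C_0\in\R$, independent of $N$, such that
$$
F_N=C_3\,\mu^3+C_1\,\mu+\frac{1-g}2\log\hN+C_0+O\big(e^{-c\sqrt N}\big),
$$
where
\begin{align*}
C_3&=\frac{P_1S}{6A^2}+\frac1{6A}\sum_\pm\frac{q_\pm}{c_\pm^2},\\
C_1&=(1-g)S\Big(\frac1{12}-\frac{\pi B}{6A}\Big)+\frac{P_1\eps_0}A-\frac{\Gamma P_2}{12A^2}+\frac1A\sum_fq_f\Big(\frac{\pi^2}3-\gamma_f^2\Big)+\sum_\pm\frac{\eps_\pm q_\pm}{c_\pm}.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds.
\end{corollary}

\begin{remark}
The $V^{5,2}$ theory is the case $\alpha_3=2\pi/3$ and $\beta_f=\pi/3$. For example, if $\alpha_1=\alpha_2$, $\zeta=0$ and the twist is universal, then $\hN=N+\frac{N_f}6+\frac1{4N_f}$ and the $N$-dependent terms in Theorem \ref{thm:ind} are
$$
(1-g)\bigg[\frac{16\pi\sqrt{N_f}}{27}\Big(\hN^{3/2}-\Big(\frac{9N_f}{16}+\frac{27}{16N_f}\Big)\hN^{1/2}\Big)+\frac12\log\hN\bigg],
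$$
as predicted in \cite{BHR2}.
\end{remark}

\begin{remark}
Like the conjecture, Theorem \ref{thm:ind} concerns one term of the Bethe sum. We do not compare it with the other terms, and we do not evaluate $C_0$. We also do not treat the theories with two gauge groups in \cite{BHR1,BHR2}, such as ABJM, whose Bethe roots are not real.
\end{remark}

We now describe the proofs. Convexity was used to solve Bethe equations by Yang and Yang \cite{YY}. In the setting of Teichm\"uller TQFT, the concavity of a dilogarithm potential is used in \cite{BAGPN,W} to express a state integral through a critical value and a Hessian, and Theorem \ref{thm:vac} is a real version of that argument. For large $N$ we use the counting function and its contour integral, as in \cite{KBP,DdV} (see \cite{Ko} for a rigorous treatment in the XXZ chain).

Two features of our problem need new arguments. First, the roots fill an interval of length about $\sqrt N$, and near its ends they stay discrete and solve a nonlinear system that we cannot solve explicitly. A balance of forces gives a priori bounds on the density (Proposition \ref{prop:apriori}) and determines exactly how many roots each end contributes (Proposition \ref{prop:shift}). Convexity then shows that the two end configurations are essentially independent of $N$ (Proposition \ref{prop:edge}). Second, the Hessian is close to a convolution operator whose symbol has a double zero. We compute its determinant by stretching the interval, using the density itself as a positive solution to fix the boundary conditions (Proposition \ref{prop:det}). This is the source of the term $\frac{1-g}2\log\hN$.

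\section{Preliminaries}

\subsection{Notation}
The constants $c,C>0$ may change from line to line. They, and the constants implied by $O$, $\lesssim$ and $\asymp$, are independent of $N$. We write $X\approx Y$ if $X-Y=O(e^{-c\sqrt N})$. For functions this is meant uniformly on the stated set. Note that the relation $\approx$ absorbs factors bounded by powers of $N$. We write $X_N\simeq Y_N$ if $X_N-Y_N\approx C'$ for some $C'\in\R$ independent of $N$. By summing increments,
\begin{equation}\label{eq:incr}
X_{N+1}\approx X_N\quad\Longrightarrow\quad X_N\simeq0 .
\end{equation}
Integrals without limits are over $\R$, and $\hat u(p)=\int u(x)e^{-\ii px}dx$.

\subsection{The classical dilogarithm}
For $0<\alpha<2\pi$, termwise differentiation of the series of $\mathrm{Li}_2$ gives
$$
f_\alpha'(x)=2\arctan\Big(\cot\frac\alpha2\tanh\frac x2\Big),\qquad
k_\alpha:=f_\alpha''=\frac{\sin\alpha}{\cosh x-\cos\alpha},\qquad \partial_\alpha f_\alpha=-h_\alpha .
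$$
We use the classical Fourier transforms
\begin{equation}\label{eq:FT}
\hat k_\alpha(p)=\frac{2\pi\sinh((\pi-\alpha)p)}{\sinh\pi p},\qquad
(h_\alpha-|x|)^\wedge(p)=\frac2{p^2}-\frac{2\pi\cosh((\pi-\alpha)p)}{p\sinh\pi p},
\end{equation}
the second of which also holds for $\alpha=0$. Define
$$
K=\sum_ak_{\alpha_a},\qquad \kappa=\frac K{2\pi},\qquad G(x)=\int_{-\infty}^xK,\qquad U(x)=\sum_af_{\alpha_a}(x)-\pi|x| .
$$
Then $U$ is even, $U=O(e^{-|x|})$, $G(x)+G(-x)=2\pi$ and $U'=G-2\pi\mathbf 1_{x>0}$. By \eqref{eq:FT} and $\sum\alpha_a=2\pi$,
\begin{equation}\label{eq:symbol}
\frac{p^2\hat U(p)}{2\pi}=1-\hat\kappa(p)=\frac{4\prod_a\sinh(\alpha_ap/2)}{\sinh\pi p},\qquad
\hat U(p)=A\Big(1-\frac{B}{12}p^2+O(p^4)\Big).
\end{equation}

\begin{lemma}\label{lem:K}
On $\R$, the functions $K$ and $V''$ are positive, and both are $\asymp e^{-|x|}$.
\end{lemma}
\begin{proof}
The claim for $V''$ is clear, and so is the positivity of $K$ when all $\alpha_a\le\pi$. Suppose $\alpha_3>\pi$. Then $\alpha_1+\alpha_2<\pi$ and $k_{\alpha_3}=-k_{\alpha_1+\alpha_2}$. Since $k_\alpha(x)/\alpha$ is strictly decreasing in $\alpha\in(0,\pi)$, we have $k_{\alpha_1+\alpha_2}<k_{\alpha_1}+k_{\alpha_2}$. Finally, $e^{|x|}K(x)\to2\sum_a\sin\alpha_a=8\prod_a\sin(\alpha_a/2)>0$ as $|x|\to\infty$.
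\end{proof}

We fix $\delta>0$ with $4\delta$ smaller than all $\alpha_a$ and $\beta_f$. The functions $G,V,h_{\alpha_a},h_{\beta_f}$ are holomorphic for $|\im z|\le4\delta$, and there $K,K',V'',V'''$ are $O(e^{-|\re z|})$. By Lemma \ref{lem:K}, after decreasing $\delta$,
\begin{equation}\label{eq:harnack}
|u(x+\ii y)-u(x)|\le\tfrac12u(x)\qquad\text{for }u\in\{K,V''\},\ x\in\R,\ |y|\le\delta .
\end{equation}

\subsection{The continuum density}
By \eqref{eq:symbol}, the function $1/((1+p^2)\hat U(p))$ is holomorphic for $|\im p|\le\frac12$ and equals $\frac1{2\pi}+O(p^{-2})$ at infinity. It is therefore the Fourier transform of an even measure $M$, which is the sum of a point mass at $0$ and a density that is $O(e^{-|x|/2})$. The total mass of $M$ is $1/A$. For continuous $u$ of polynomial growth,
\begin{equation}\label{eq:inv}
u=M*(1-\partial^2)(U*u).
\end{equation}
For $\tau\in\R$, define $\rho_\tau=M*(\tau-V+V'')$. This function is holomorphic for $|\im z|\leq\delta$, and
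\begin{equation}\label{eq:cont}
U*\rho_\tau=\tau-V,\qquad 2\pi\rho_\tau-K*\rho_\tau=V''.
\end{equation}

\begin{lemma}\label{lem:rho}
Let $V^0(x)=\Gamma|x|+\zeta x$. Then $V=V^0+V^1$ and $\rho_\tau=(\tau-V^0)/A+\rho^1$, where $V^1$ and $\rho^1$ are independent of $\tau$, decay exponentially and satisfy
$$
\int V^1=\frac13\sum_f\gamma_f(\pi^2-\gamma_f^2),\qquad \int\rho^1=\eps_0 .
$$
\end{lemma}
\begin{proof}
The decay of $V^1$ is clear. That of $\rho^1$ follows because convolution with $M$ divides affine functions by $A$. By \eqref{eq:FT}, $\widehat{V''}=2\Gamma-\frac{p^2}3\sum_f\gamma_f(\pi^2-\gamma_f^2)+O(p^4)$. For $p\ne0$ we have $p^2\widehat{V^1}=2\Gamma-\widehat{V''}$ and $p^2\widehat{\rho^1}=\widehat{V''}/\hat U-2\Gamma/A$. Now let $p\to0$ and use \eqref{eq:symbol}.
\end{proof}

\subsection{The squashed sphere partition function}\label{sec:sb}
A pair of chiral fields with opposite charges contributes a product of two double sine functions to the partition function of \cite{HHL}. In the rescaled variable $x$, this product is the positive function $D_\alpha$ given by
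$$
-\log D_\alpha(x)=\int_0^\infty\bigg(\frac{(1+b^2)(\pi-\alpha)}{\pi^2b^2p}-\frac{\sinh((1+b^2)(\pi-\alpha)p)\cos xp}{\sinh(\pi b^2p)\sinh(\pi p)}\bigg)\frac{dp}p .
$$
The partition function is
$$
\mathcal Z_b=\frac1{N!}\int_{\R^N}\prod_{i<j}4\sinh\frac{x_{ij}}2\sinh\frac{x_{ij}}{2b^2}\prod_{a,i,j}D_{\alpha_a}(x_{ij})^{\frac12}\prod_{f,i}D_{\beta_f}(x_i)\prod_ie^{-\frac{(1+b^2)\zeta x_i}{2\pi b^2}}\frac{dx_i}{2\pi b}.
$$

\begin{lemma}\label{lem:D}
As $b\to0^+$, uniformly in $x\in\R$,
$$-\log D_\alpha(x)=\frac{f_\alpha(x)}{2\pi b^2}+\frac{\pi-\alpha}{2\pi}h_\alpha(x)+O(b^2).$$
\end{lemma}
\begin{proof}
Since $0\le\frac1y-\frac1{\sinh y}\le\frac y6$ for $y>0$, replacing $\sinh(\pi b^2p)$ by $\pi b^2p$ changes the integral by $O(b^2)$. By \eqref{eq:FT} and Fourier inversion, the new integral is $f_{\alpha'}(x)/(2\pi b^2)$ with $\alpha'=\alpha-b^2(\pi-\alpha)$. The claim follows from Taylor's formula, because $\partial_\alpha^2f_\alpha=-k_\alpha$ is bounded.
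\end{proof}

\subsection{Fredholm determinants}
Let $m$ be a finite positive measure with compact support. Let $\mathcal K_m$ be the operator $u\mapsto\kappa*(um)$ on $L^2(m)$, and let $\Det(m)$ be the Fredholm determinant of $1-\mathcal K_m$. If $1-\mathcal K_m$ is positive definite, then $\Det(m)>0$ and there is a symmetric resolvent kernel
\begin{equation}\label{eq:R}
R(s,t)=\kappa(s-t)+\int\kappa(s-\cdot)\,\big[(1-\mathcal K_m)^{-1}\kappa(\cdot-t)\big]\,dm .
\end{equation}
It satisfies $R(\cdot,t)=\kappa(\cdot-t)+\kappa*(R(\cdot,t)m)$. We use the standard first variation formulas. A variation $\dot m$ of the measure changes $\log\Det$ by $-\int R(s,s)\,d\dot m$. A variation $J(s,t)$ of the kernel changes it by $-\int J(s,s)\,dm-\iint J(s,t)R(t,s)\,dm\,dm$.

\section{The real Bethe vacuum}

\subsection{Potential function and its properties}
Given $x_1,\dots,x_N\in\R$, define the \emph{counting function} and the smoothed density by
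$$
Z(x)=V'(x)+\sum_jG(x-x_j),\qquad \sigma=\frac{Z'}{2\pi}.
$$
By Lemma \ref{lem:K}, $Z$ increases from $-c_-$ to $2\pi N+c_+$. From \eqref{eq:E},
\begin{equation}\label{eq:grad}
\partial_i\E=Z(x_i)-2\pi\big(i-\tfrac12\big),\qquad \partial_i\partial_j\E=Z'(x_i)\mathbf 1_{i=j}-K(x_{ij}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:vac}]
The Hessian is the quadratic form $\sum_iV''(x_i)u_i^2+\sum_{i<j}K(x_{ij})(u_i-u_j)^2$, which is positive definite by Lemma \ref{lem:K}. Since $\sum_i(2i-N-1)x_i=\sum_{i<j}x_{ji}$, we have
\begin{equation}\label{eq:EU}
\E\ge\frac12\sum_{i,j}U(x_{ij})+\sum_iV(x_i),
\end{equation}
with equality when $x_1\le\dots\le x_N$. Hence $\E$ grows at least linearly at infinity and has a unique critical point. This point is strictly increasing by \eqref{eq:grad}, because $Z$ is increasing.

Next, expand $\prod_{i<j}2\sinh(x_{ji}/2b^2)$ as a Vandermonde determinant. By symmetry the $N!$ terms contribute equally to $\mathcal Z_b$. By Lemma \ref{lem:D},
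$$
\mathcal Z_b=\frac1{(2\pi b)^N}\int_{\R^N}e^{-\E/(2\pi b^2)}e^{-\mathcal A}\prod_{i<j}2\sinh\frac{x_{ji}}2\;\big(1+O(b^2)\big)\,dx ,
$$
where the error is uniform and $\mathcal A$ is half of the sum of the last two terms in \eqref{eq:F}, for $g=0$ and the universal twist. The amplitude grows at most exponentially, so each term converges absolutely for small $b$. It is positive at the critical point. Laplace's method produces the factor $(2\pi b)^N(\det H)^{-1/2}$, and the expansion follows.
\end{proof}

\subsection{Distribution of the Bethe roots}
From now on, $x_1<\dots<x_N$ is the real Bethe vacuum and $N$ is large. Thus
\begin{equation}\label{eq:Z}
Z(x_i)=2\pi\big(i-\tfrac12\big).
\end{equation}
Let $\nu(x)$ be the number of roots $x_j\le x$, and let $d(x)$ be the distance from $x$ to $\R\smallsetminus[x_1,x_N]$. The substitution $(x,\zeta)\mapsto(-x,-\zeta)$ exchanges the two ends, so we usually argue at the left end only.

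\begin{proposition}\label{prop:apriori}
We have $-x_1\asymp x_N\asymp\sqrt N$ and $\sigma\asymp1+d$ on $[x_1,x_N]$. Outside this interval, $\sigma(x)\lesssim e^{-\dist(x,[x_1,x_N])}$.
\end{proposition}
\begin{proof}
Add the first $m$ equations \eqref{eq:Z}. Since $\sum_{i,j\le m}G(x_{ij})=\pi m^2$, we get
$$
\mathcal P_m:=\sum_{i\le m<j}G(x_{ij})=-\sum_{i\le m}V'(x_i).
$$
In particular $\mathcal P_0=\mathcal P_N=0$. As $V'$ is bounded and increasing, $\mathcal P_m$ is concave in $m$ and $\mathcal P_m\lesssim\min(m,N-m)$. Note that $G(x)\asymp e^x$ for $x\le0$ and $\sigma(x)\asymp e^{-|x|}+\sum_je^{-|x-x_j|}$.

Suppose $(x,x+1]$ contains $l$ roots. Taking $m=\nu(x)+\lfloor l/2\rfloor$ gives $\lfloor l/2\rfloor^2\lesssim\nu(x)+l$, so $l\lesssim\sqrt{1+\nu(x)}$. Hence $\sqrt{1+\nu}$ changes by $O(1)$ over unit intervals, and $\sigma\lesssim\sqrt{1+\nu}$. By symmetry,
\begin{equation}\label{eq:upper}
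\sigma\lesssim\sqrt{1+\min(\nu,N-\nu)} .
\end{equation}
In particular $\sum_je^{-|x_j|}\lesssim\sqrt N$. Since $V'(x)=\pm c_\pm+O(e^{-|x|})$ for $\pm x\ge0$, the equation $\mathcal P_N=0$ gives $c_-\nu(0)=c_+(N-\nu(0))+O(\sqrt N)$. So $\nu(0)$, $N-\nu(0)$ and $\mathcal P_{\nu(0)}$ are all $\asymp N$. By concavity, $\mathcal P_m\gtrsim\min(m,N-m)$. On the other hand, for $x\in[x_m,x_{m+1}]$,
$$
\mathcal P_m\lesssim\sum_{i\le m}e^{x_i-x}\sum_{j>m}e^{x-x_j}\lesssim\sigma(x)^2 .
$$
On $[x_1,x_N]$ we have $|Z-2\pi\nu|\le\pi$. Together with \eqref{eq:upper}, this shows that $Z'\asymp\vartheta$ there, where $\vartheta=\sqrt{\min(Z,2\pi N-Z)}$. Thus $\vartheta$ rises from $\sqrt\pi$ to $\sqrt{\pi N}$ and falls back, with $|\vartheta'|\asymp1$. It follows that $\vartheta\asymp1+d$ and $x_N-x_1\asymp\sqrt N$. Since $\vartheta(0)\asymp\sqrt N$, the first claim follows. The last one follows from $\sigma(x_1),\sigma(x_N)=O(1)$.
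\end{proof}

Consequently $x_{j+1}-x_j\asymp1/(1+d(x_j))$. Call $y\in(x_1,x_N)$ a \emph{cut} if $Z(y)\in2\pi\mathbb Z$. There is one cut between any two consecutive roots, and at a cut $Z(y)=2\pi\nu(y)$.

Let $y<y'$ be cuts and fix $0<\delta'\le\delta$. Let $\mathcal C_\pm$ be the upper and lower halves of the boundary of $[y,y']+\ii[-\delta',\delta']$, both oriented from $y$ to $y'$. By \eqref{eq:harnack},
\begin{equation}\label{eq:sector}
|Z(x+\ii t)-Z(x)-\ii tZ'(x)|\le\tfrac12|t|Z'(x)\qquad(|t|\le\delta).
\end{equation}
Hence the zeros of $\cos(Z/2)$ in the rectangle are the roots between $y$ and $y'$. For $\varphi$ holomorphic on the rectangle, apply the residue theorem to $\varphi\,d\log\cos(Z/2)$ and integrate by parts. This gives
\begin{equation}\label{eq:AP}
\sum_{y<x_j<y'}\varphi(x_j)-\int_y^{y'}\varphi\sigma=\frac1{2\pi\ii}\sum_\pm\pm\int_{\mathcal C_\pm}\varphi'(z)\log\big(1+e^{\pm\ii Z(z)}\big)\,dz .
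\end{equation}
By \eqref{eq:sector}, the logarithms are $O(e^{-cd(\re z)})$ on the horizontal sides. They are $O(1)$ on the vertical sides, where $Z$ stays in a fixed sector around a vertical line through a point of $2\pi\mathbb Z$.

\begin{lemma}\label{lem:quad}
Fix $\eta>0$ and $0<\delta'\le\delta$. Let $I\subset[x_1,x_N]$ be a closed interval or a point, and let $D=\min_Id$. Suppose $\varphi$ is holomorphic for $|\im z|\le\delta'$, with $|\varphi'(z)|\le e^{-\eta\dist(\re z,I)}$ and $\varphi(+\infty)=0$. Then
$$
\sum_j\varphi(x_j)+O(e^{-cD})=\int\varphi\sigma-\frac{c_-}{2\pi}\varphi(-\infty)=-\frac1{2\pi}\int\varphi'Z .
$$
\end{lemma}
\begin{proof}
Take cuts $y,y'$ within $O(1)$ of $x_1+D/2$ and $x_N-D/2$. The right side of \eqref{eq:AP} is $O(e^{-cD})$. Outside $[y,y']$, both the number of roots and the integral of $\sigma$ are $O(1+D^2)$. So there we may replace $\varphi$ by $\varphi(-\infty)$ on the left and by $0$ on the right. The first equality follows since $\nu(y)-\int_{-\infty}^y\sigma=-c_-/2\pi$. The second is an integration by parts.
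\end{proof}

Put
$$
w=V+U*\sigma,\qquad \mu_N=w(0),\qquad \rho=\rho_{\mu_N},\qquad a_\pm=\mu_N/c_\pm .
$$

\begin{proposition}\label{prop:bulk}
On $[x_1,x_N]$ we have $w=\mu_N+O(e^{-cd})$ and $\sigma=\rho+O(e^{-cd})$. Moreover, $x_1=-a_-+O(1)$ and $x_N=a_++O(1)$.
\end{proposition}
\begin{proof}
Since $U'=G-2\pi\mathbf 1_{x>0}$,
$$
w'(x)=(G*\sigma)(x)-c_--\sum_jG(x-x_j),\qquad w''(x)=(K*\sigma)(x)-\sum_jK(x-x_j).
$$
By Lemma \ref{lem:quad}, both are $O(e^{-cd(x)})$ on $[x_1,x_N]$. By Proposition \ref{prop:apriori}, both are $O(1)$ outside. As $d\lesssim d(0)$, integrating from $0$ gives the estimate for $w$. By \eqref{eq:inv}, $\sigma-\rho=M*(w-\mu_N-w'')$, which gives the estimate for $\sigma$. In particular $\rho(x_1)$ and $\rho(x_N)$ are $O(1)$, and Lemma \ref{lem:rho} gives the last claim.
\end{proof}

\subsection{The shift of $N$}
We call $\xi=x+a_-$ and $a_+-x$ the left and right \emph{edge coordinates}. Let $\bar\rho$ be $\rho$ on $[-a_-,a_+]$ and $0$ elsewhere, and define
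$$
\eps_{\pm,N}=\int_{\pm x>0}(\sigma-\bar\rho)-\frac{c_\pm}{2\pi}.
$$
Then $N=\int\bar\rho+\eps_{+,N}+\eps_{-,N}$. Let $\rho_*=c_-\max(\xi,0)/A$ and $\nu_*(x)=\int_{-\infty}^x\rho_*$. By Proposition \ref{prop:bulk} and Lemma \ref{lem:rho}, on any part of $[-a_-,0]$ at distance $\gtrsim\sqrt N$ from both endpoints,
\begin{equation}\label{eq:linear}
\sigma\approx\rho_*,\qquad Z\approx2\pi(\nu_*+\eps_{-,N}).
\end{equation}

\begin{proposition}\label{prop:shift}
We have $\eps_{\pm,N}\approx\eps_\pm$ and $\mu_N\approx\mu$.
\end{proposition}
\begin{proof}
Write $\eps=\eps_{-,N}$. Let $y_0=-a_-/2$, $\chi(x)=1/(1+e^{x-y_0})$, $X=\sum_i\chi(x_i)$ and $X_*=\int\chi\rho_*=-\int\chi'\nu_*$. Put $\Omega(s,t)=\chi(s)(1-\chi(t))G(s-t)$. Since $G(x)+G(-x)=2\pi$,
\begin{align}
\sum_i\chi(x_i)\big(Z(x_i)-V'(x_i)\big)&=\pi X^2+\sum_{i,j}\Omega(x_i,x_j),\label{eq:bal1}\\
\int\chi\rho_*\,(U'*\rho_*+2\pi\nu_*)&=\pi X_*^2+\iint\Omega(s,t)\rho_*(s)\rho_*(t).\label{eq:bal2}
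\end{align}
For $|\im s|,|\im t|\le\delta$ we have $|\Omega(s,t)|\lesssim e^{-(|s-y_0|+|t-y_0|)/2}$. By Lemma \ref{lem:quad} in each variable and \eqref{eq:linear}, the last terms in \eqref{eq:bal1} and \eqref{eq:bal2} agree up to $\approx$. In the same way $X\approx X_*+\eps$. Also, $-\sum_i\chi(x_i)V'(x_i)\approx c_-X$.

It remains to compute $\sum_i\chi(x_i)Z(x_i)$. Choose cuts $y,y'$ near $-3a_-/4$ and $-a_-/4$. By \eqref{eq:Z}, the roots below $y$ contribute $\approx\pi\nu(y)^2=Z(y)^2/4\pi$, and those above $y'$ contribute $\approx0$. For the others we use \eqref{eq:AP} with $\varphi=\chi Z$. Only the vertical side through $y$ matters, and there $\varphi'\approx Z'$. Taking $Z$ as the variable, this side contributes $\approx\frac1\pi\int_0^\infty\log(1+e^{-s})\,ds=\frac\pi{12}$. Hence
$$
\sum_i\chi(x_i)Z(x_i)\approx\frac\pi{12}-\frac1{4\pi}\int\chi'Z^2\approx\frac\pi{12}+2\pi\int\chi\rho_*\nu_*+2\pi\eps X_*+\pi\eps^2 .
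$$
Now subtract \eqref{eq:bal2} from \eqref{eq:bal1}. Since $U'*\rho_*=c_--\frac{c_-}A\int_\xi^\infty U$, we obtain
$$
c_-\eps+\frac\pi{12}\approx\int\chi\rho_*\,(U'*\rho_*-c_-)\approx-\frac{c_-^2}{2A^2}\int_0^\infty s^2U(s)\,ds=-\frac{Bc_-^2}{24A},
$$
where the last equality follows from \eqref{eq:symbol}. This proves the first claim. The second follows from $\int\bar\rho\approx S\mu_N^2/2A+\eps_0$.
\end{proof}

\subsection{The roots near the edges}
Let $T=\frac1{10}\min(a_+,a_-)$, so that $T\asymp\sqrt N$. Whenever we compare the vacua for $N$ and $N+1$, we use this same $T$ for both. We express each vacuum in its own edge coordinates, and we number the roots from the edge under consideration. By Proposition \ref{prop:shift}, $\mu_{N+1}-\mu_N=O(N^{-1/2})$.

\begin{proposition}\label{prop:edge}
Let $\xi_j$ and $\xi_j'$ be the edge coordinates of the $j$-th root for $N$ and for $N+1$. Then $\xi_j'\approx\xi_j$ whenever $\xi_j\le5T$.
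\end{proposition}
\begin{proof}
For $2T\le\xi_j\le5T$ this follows from \eqref{eq:Z}, \eqref{eq:linear} and Proposition \ref{prop:shift}. Let $m$ be the last index with $\xi_m<2T$ and let $l$ be the last index with $\xi_l\le5T$. For $i\le m$,
$$
-c_-+\sum_{j\le l}G(\xi_i-\xi_j)\approx2\pi\big(i-\tfrac12\big),
$$
and the same holds for $\xi'$. Put $u_i=\xi_i'-\xi_i$ for $i\le m$ and $u_i=0$ for $i>m$. Subtracting, we get $\sum_{j\le l}K_{ij}(u_i-u_j)\approx0$ for $i\le m$, where $K_{ij}=K_{ji}>0$ is the mean value of $K$ between $\xi_i-\xi_j$ and $\xi_i'-\xi_j'$. Gaps between consecutive roots are bounded, so $K_{i,i+1}\gtrsim1$. Multiplying by $u_i$ and summing gives
$$
\max_iu_i^2\le N\sum_{i\le m}(u_i-u_{i+1})^2\lesssim e^{-c\sqrt N}\max_i|u_i| ,
$$
which proves the claim.
\end{proof}

We call a quantity \emph{stable} if its values for $N$ and $N+1$ agree up to $\approx$ wherever the edge coordinate is at most $4T$. By Proposition \ref{prop:edge}, $\sigma$ and $w-\mu_N$ are stable. By \eqref{eq:incr}, we have the following rule.
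\begin{equation}\label{eq:rule}
\text{If }u_j\text{ is stable and }u_j=O(e^{-cd(x_j)}),\text{ then }\sum_ju_j\simeq0 .
\end{equation}
The same holds for the integral of a stable function that is $O(e^{-c\dist(x,\{x_1,x_N\})})$.

Let $\chi_\pm$ be the function $1/(1+e^{\xi-T})$ of the right and left edge coordinate $\xi$ respectively, and let $\theta=1-\chi_+-\chi_-$.

\begin{lemma}\label{lem:sum}
Let $Y$ be holomorphic and $O(N+|z|)$ for $|\im z|\le\delta$. Suppose that for $\pm x\ge0$,
$$
Y(x)=\lambda\,\frac{\mu_N-V^0(x)}A+q_\pm|x|+Y^1(x),
$$
where $\lambda\in\R$ and the exponentially decaying function $Y^1$ are independent of $N$. Then
$$
\sum_jY(x_j)\simeq\Big(\frac{\lambda S}{3A^2}+\frac1{6A}\sum_\pm\frac{q_\pm}{c_\pm^2}\Big)\mu^3+\Big(\frac{\lambda\eps_0+\int Y^1}A+\sum_\pm\frac{\eps_\pm q_\pm}{c_\pm}\Big)\mu .
$$
\end{lemma}
\begin{proof}
Write $\mathcal D[\varphi]=\sum_j\varphi(x_j)-\int\varphi\bar\rho$. By Lemma \ref{lem:quad} and Proposition \ref{prop:bulk}, $\mathcal D[\theta Y]\approx0$. Next,
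$$
\mathcal D[\chi_-Y]\approx q_-a_-\,\mathcal D[\chi_-]+(\lambda c_-/A-q_-)\,\mathcal D[\chi_-\xi].
$$
By Lemma \ref{lem:quad} and \eqref{eq:linear}, $\mathcal D[\chi_-]\approx\eps_-$. By Proposition \ref{prop:edge}, the values of $\mathcal D[\chi_-\xi]$ for $N$ and $N+1$ agree up to $\approx$. So $\mathcal D[Y]\simeq\sum_\pm\eps_\pm q_\pm a_\pm$ by \eqref{eq:incr}.

Finally, expand $\int Y\bar\rho$ using Lemma \ref{lem:rho}. The product of the two piecewise linear parts gives the cubic term. The other three products give $\simeq(\lambda\eps_0+\int Y^1)\mu/A$.
\end{proof}

\section{Asymptotics of the twisted index}

\subsection{The critical value}
\begin{proof}[Proof of Theorem \ref{thm:pot}]
Let $W(x)=V(x)+\sum_jU(x-x_j)$ and $\omega=Z/2\pi-\nu$. Then $W$ is continuous, $W'=2\pi\omega$ and $d\nu=\sigma\,dx-d\omega$. Equality holds in \eqref{eq:EU}, so $2\E_N=\int W\,d\nu+\sum_jV(x_j)$. Integrating by parts,
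\begin{equation}\label{eq:2E}
2\E_N=\sum_jw(x_j)+\int V\sigma+\lim_{r\to\infty}\Big(2\pi\int_{-r}^r\omega^2-\big[W\omega\big]_{-r}^r\Big).
\end{equation}
By \eqref{eq:rule}, $\sum_jw(x_j)\simeq N\mu$ and $\int(V-\mu_N)(\sigma-\bar\rho)\simeq0$. With Lemma \ref{lem:rho}, this gives
$$
\int V\sigma\simeq\frac{S\mu^3}{6A}+\frac\mu A\int V^1+\Big(\eps_++\eps_-+\frac\Gamma\pi\Big)\mu .
$$

For the last term, let $\omega_0$ be the function equal to $1/12$ on $[-a_-,a_+]$, and to $(c_\pm/2\pi)^2$ on the right and on the left of this interval respectively. On $[x_1,x_N]$ we have the Fourier series
$$
\omega^2=\frac1{12}+\sum_{k\ne0}\frac{(-1)^ke^{\ii kZ}}{2\pi^2k^2}.
$$
Take two cuts with edge coordinates near $T/2$. Between them, move the integral of $\theta e^{\ii kZ}$ to $\mathcal C_+$ or $\mathcal C_-$ according to the sign of $k$. By \eqref{eq:sector} it is $\approx0$, uniformly in $k$. Hence $\int\theta(\omega^2-\omega_0)\approx0$. By Proposition \ref{prop:edge}, the integrals $\int\chi_\pm(\omega^2-\omega_0)$ for $N$ and $N+1$ agree up to $\approx$. So $\int(\omega^2-\omega_0)\simeq0$.

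Since $[W\omega]_{-r}^r=(c_+^2+c_-^2)r/2\pi+o(1)$ as $r\to\infty$, the limit in \eqref{eq:2E} is $\simeq(\pi S/6-\Gamma/\pi)\mu$. Adding the three terms,
$$
2\E_N\simeq\Big(N+\frac{\hN}3+\frac1A\int V^1+\eps_++\eps_-+\frac{\pi S}6\Big)\mu=\frac43\hN\mu ,
$$
where the last equality follows from \eqref{eq:eps} and Lemma \ref{lem:rho}.
\end{proof}

\subsection{The determinant of the Hessian}
Let $m_N$ be the measure with an atom of mass $1/\sigma(x_j)$ at each root $x_j$. By \eqref{eq:grad},
\begin{equation}\label{eq:detH}
\det H=\Det(m_N)\prod_jZ'(x_j),\qquad Z'-\kappa*(Z'm_N)=V''.
\end{equation}
By Proposition \ref{prop:apriori}, there is a constant $\ell$ such that every subinterval of $[x_1,x_N]$ of length $\ell$ has $m_N$-mass $\asymp1$. We call a positive measure $m$ \emph{tame} if it is supported on an interval $I$ with endpoints $x_1+O(1)$ and $x_N+O(1)$, and if
\begin{enumerate}
\item every subinterval of $I$ of length $\ell$ has mass $\asymp1$, and
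\item some function $u$ satisfies $1\lesssim u\lesssim\sqrt N$ and $u-\kappa*(um)\approx V''$ on $I$.
\end{enumerate}

\begin{lemma}\label{lem:gap}
If $m$ is tame, then $1-\mathcal K_m\ge N^{-C}$. In particular, $R(s,t)$ is holomorphic and $O(N^C)$ for $|\im s|,|\im t|\le\delta$.
\end{lemma}
\begin{proof}
For real $\varphi\in L^2(m)$, the quadratic form of $1-\mathcal K_m$ at $u\varphi$ equals
$$
\frac12\iint\kappa(s-t)u(s)u(t)\big(\varphi(s)-\varphi(t)\big)^2dm\,dm+\int\varphi^2u\,\big(u-\kappa*(um)\big)\,dm .
$$
Divide $I$ into $O(\sqrt N)$ consecutive intervals $I_k$ with lengths in $[\ell,2\ell]$ and $0\in I_0$. The expression above is at least $c\,\mathcal Q-O(e^{-c\sqrt N})\|\varphi\|^2$, where
$$
\mathcal Q=\int_{I_0}\varphi^2dm+\sum_k\iint_{I_k\times I_{k+1}}\big(\varphi(s)-\varphi(t)\big)^2dm\,dm .
$$
By the triangle inequality, the root mean squares of $\varphi$ on adjacent intervals differ by $O(\sqrt{\mathcal Q})$. Hence $\|u\varphi\|^2\le N^C\mathcal Q$, which proves the first claim. The second follows from \eqref{eq:R}.
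\end{proof}

\begin{lemma}\label{lem:replace}
Let $m$ be a positive measure on an interval $I$ as above that satisfies (1). Suppose $\int\varphi\,d(m-m_N)\approx0$, uniformly over functions $\varphi$ that are holomorphic and bounded by $1$ for $|\im z|\le\delta$. Then $m$ is tame with $u=Z'$, and $\log\Det(m)\approx\log\Det(m_N)$.
\end{lemma}
\begin{proof}
By \eqref{eq:detH}, all measures on the segment from $m_N$ to $m$ are tame with $u=Z'$ (after increasing $\ell$ if necessary). Along this segment, the derivative of $\log\Det$ is $-\int R(s,s)\,d(m-m_N)$, which is $\approx0$ by Lemma \ref{lem:gap}.
\end{proof}

The coefficient of $\mu$ below is the one given by Kac's formula \cite{Kac} for truncated convolution operators. The logarithm comes from the double zero of the symbol \eqref{eq:symbol}.

\begin{proposition}\label{prop:det}
We have
$$\log\Det(m_N)\simeq\Big(\frac1{12}-\frac{\pi B}{6A}\Big)S\mu+\log\mu .$$
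\end{proposition}
\begin{proof}
We first join $m_N$ to $m_{N+1}$ by a path of tame measures. Let $\tilde\theta$ be $0$ where an edge coordinate is less than $T/2$, let it be $1-\chi_\pm$ where the corresponding edge coordinate lies in $[T/2,2T]$, and let it be $1$ elsewhere. Then $\tilde\theta\approx\theta$. Put
$$\tilde m_N=(1-\tilde\theta)m_N+\tilde\theta\,dx .$$
Apply \eqref{eq:AP} to $\varphi\theta/\sigma$, between cuts with edge coordinates near $T/2$. This shows that $\tilde m_N$ satisfies the hypotheses of Lemma \ref{lem:replace}.

For $\tau$ between $\mu_N$ and $\mu_{N+1}$, we write $a_\pm=\tau/c_\pm$ and $L=a_++a_-=S\tau$ in the rest of this proof, and we define the edge coordinates accordingly. Let $m^\tau$ be the measure that coincides with $\tilde m_N$ in edge coordinates up to $2T$, and is Lebesgue measure in between. In particular it is Lebesgue measure on $[-7T,7T]$. By Proposition \ref{prop:edge}, $m^{\mu_{N+1}}$ differs from $\tilde m_{N+1}$ only by exponentially small changes in the positions and masses of its atoms. So Lemma \ref{lem:replace} gives
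\begin{equation}\label{eq:ends}
\log\Det(m^{\mu_N})\approx\log\Det(m_N),\qquad\log\Det(m^{\mu_{N+1}})\approx\log\Det(m_{N+1}).
\end{equation}
Let $u$ coincide with $Z'$ in edge coordinates up to $3T$, and with $2\pi\rho_\tau$ in between. Where an edge coordinate is at most $5T$, condition (2) for $m^\tau$ follows by translation from the case $\tau=\mu_N$. Elsewhere it follows from \eqref{eq:cont}. Thus $m^\tau$ is tame, uniformly in $\tau$.

Next, we compute the resolvent kernel $R$ of $m^\tau$ near the origin. Put
$$R_\infty=-\pi M*(1-\partial^2)(|x|*\kappa).$$
This even function satisfies $R_\infty-\kappa*R_\infty=\kappa$ and $R_\infty(x)=-\pi|x|/A+O(e^{-c|x|})$. Fix $|t|\le T$ and let $v=R(\cdot,t)-R_\infty(\cdot-t)$. On $[-6T,6T]$ we have $(U*v)''=2\pi(\kappa*v-v)\approx0$. By \eqref{eq:inv}, there is an affine function $Q$ with $v\approx Q$ on $[-5T,5T]$.

To determine $Q$, let $y=-3T$ and $r=R(\cdot,t)$. On the support of $m^\tau$ to the left of $y$, we have $r\approx\kappa*(rm^\tau)$ and $u\approx\kappa*(um^\tau)$. Multiply these relations by $u$ and $r$ respectively, subtract, and integrate over $(-\infty,y)$. As $\kappa$ is even, we get
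$$
\iint_{s<y<s'}\kappa(s'-s)\big(u(s)r(s')-r(s)u(s')\big)\,dm^\tau dm^\tau\approx0 .
$$
Within distance $T$ of $y$, we have $u(s)\approx2\pi c_-(s+a_-)/A$ and $r(s)\approx Q(s)-\pi(t-s)/A$. So the integral is $\approx$ a fixed non-zero multiple of the value of the latter affine function at $s=-a_-$. Hence $Q(-a_-)\approx\pi(t+a_-)/A$, and similarly $Q(a_+)\approx\pi(a_+-t)/A$. Therefore, for $|s|,|t|\le T$,
\begin{equation}\label{eq:Rmid}
R(s,t)\approx R_\infty(s-t)+\frac\pi{AL}\big((t+a_-)(a_+-s)+(s+a_-)(a_+-t)\big).
\end{equation}

Now we differentiate in $\tau$. Let $\psi$ be a smooth function equal to $\pm1/c_\pm$ for $\pm x\ge1$. For small $\epsilon$, the map $x\mapsto x+\epsilon\psi(x)$ carries $(1+\epsilon\psi')m^\tau$ to $m^{\tau+\epsilon}$. On the fixed space $L^2(m^\tau)$, the kernel thus varies by
$$J(s,t)=\kappa'(s-t)(\psi(s)-\psi(t))+\kappa(s-t)\psi'(t).$$
Since $J$ decays exponentially in $|s|+|t|$, the variation formula gives
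$$
\frac d{d\tau}\log\Det(m^\tau)\approx\int\psi'(y)\,\Theta_y[R]\,dy,\qquad
\Theta_y[R]=-R(y,y)-2\iint_{s<y<t}\kappa'(t-s)R(s,t)\,ds\,dt ,
$$
and here we may replace $R$ by the right side of \eqref{eq:Rmid}. Direct integration gives $\Theta_y[1]=\Theta_y[s+t]=0$ and, by \eqref{eq:symbol}, $\Theta_y[st]=-\int_0^\infty x^2\kappa=-A/2\pi$. So the second term of \eqref{eq:Rmid} contributes $1/L$.

The first term contributes $-R_\infty(0)-\int x\kappa'R_\infty$. We have $p^2\hat R_\infty=p^2\hat\kappa/(1-\hat\kappa)$, and $1-\hat\kappa-p\hat\kappa'$ vanishes to second order at $0$. By Parseval's formula and an integration by parts, this contribution is
$$
-\frac1{2\pi}\int\frac{(1-\hat\kappa-p\hat\kappa')\,\hat\kappa}{1-\hat\kappa}\,dp=\frac1{2\pi}\int\log(1-\hat\kappa)\,dp
=\frac1\pi\int_0^\infty\log\frac{\prod_a(1-e^{-\alpha_ap})}{1-e^{-2\pi p}}\,dp=\frac1{12}-\frac{\pi B}{6A}.
$$
Since $\int\psi'=S$, we conclude that
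$$
\frac d{d\tau}\log\Det(m^\tau)\approx\Big(\frac1{12}-\frac{\pi B}{6A}\Big)S+\frac1\tau .
$$
Integrating from $\mu_N$ to $\mu_{N+1}$ and using \eqref{eq:ends} and \eqref{eq:incr} proves the proposition.
\end{proof}

\subsection{Asymptotic expansion formula of the twisted index}
The product $\prod_jZ'(x_j)$ in \eqref{eq:detH} cancels against the short distance part of the sum over $i\ne j$ in \eqref{eq:F}. The next lemma shows that the cancellation is exponentially accurate.

\begin{lemma}\label{lem:log}
Let $l(z)=\log|\tanh(z/2)|$. For every $i$,
$$
\sum_{j\ne i}l(x_{ij})-\log\big(2Z'(x_i)\big)=(l*\sigma)(x_i)+O(e^{-cd(x_i)}).
$$
\end{lemma}
\begin{proof}
Let $D=d(x_i)$. If $D$ is bounded, so are all terms. Otherwise take cuts $y,y'$ within $O(1)$ of $x_i\mp D/2$. On the rectangle $[y,y']+\ii[-\delta,\delta]$, consider
$$
\mathcal H(z)=\Big(\sum_jl(z-x_j)-\log\Big|2\cos\frac{Z(z)}2\Big|\Big)-\Big(\int l(z-s)\sigma(s)\,ds-\frac{|\im Z(z)|}2\Big).
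$$
Both brackets are harmonic. In the first, the logarithmic singularities cancel. In the second, each term has Laplacian $Z'(s)\,ds$, carried by the real axis.

On the horizontal sides, $\log|2\cos(Z/2)|-|\im Z|/2=O(e^{-cD})$ by \eqref{eq:sector}. For $z$ on these sides, the function $s\mapsto l(z-s)$ extends holomorphically to $|\im s|\le\delta/2$ as $\frac12\log(\tanh\frac{z-s}2\tanh\frac{\bar z-s}2)$, so Lemma \ref{lem:quad} applies to it. Thus $\mathcal H=O(e^{-cD})$ there.

On the vertical sides $\mathcal H=O(D^2)$, because the roots are at distance $\gtrsim1/D$ from $y$ and $y'$. These sides have harmonic measure $O(e^{-cD})$ seen from $x_i$. Hence $\mathcal H(x_i)=O(e^{-cD})$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
We have $\log|2\sinh(x/2)|=\frac12h_0(x)=l(x)+\frac12h_\pi(x)$ and $\frac12h_\pi(0)=\log2$. By \eqref{eq:F}, \eqref{eq:detH} and $\sum_ae_a=1-g$,
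$$
F_N=(1-g)\log\Det(m_N)+\sum_i\big(\Phi_i+\Psi(x_i)\big),
$$
where
$$
\Phi_i=-(1-g)\Big(\sum_{j\ne i}l(x_{ij})-\log\big(2Z'(x_i)\big)\Big)+\frac12\sum_ae_a\sum_j(h_{\alpha_a}-h_\pi)(x_{ij}).
$$
Let $\Lambda=\frac12\sum_ae_a(h_{\alpha_a}-h_0)$. This function is even and integrable, and it decays exponentially. By Lemmas \ref{lem:quad} and \ref{lem:log} and Proposition \ref{prop:bulk},
$$\Phi_i-(\Lambda*\rho)(x_i)=O(e^{-cd(x_i)}).$$
The left side is stable, by Proposition \ref{prop:edge} and because gaps between roots are $\gtrsim N^{-1/2}$. So \eqref{eq:rule} gives
$$
F_N\simeq(1-g)\log\Det(m_N)+\sum_iY(x_i),\qquad Y=\Lambda*\rho+\Psi .
$$
By \eqref{eq:FT},
$$
\hat\Lambda(p)=\frac{P_1}2-\frac{P_2}{24}p^2+O(p^4),\qquad \int\big(h_{\beta_f}-|x|\big)=\frac{\pi^2}3-\gamma_f^2 .
$$
Hence $Y$ has the form required in Lemma \ref{lem:sum}, with $\lambda=P_1/2$ and
$$
Y^1=\Lambda*\rho^1+\frac{\lambda V^0-\Lambda*V^0}A+\sum_fq_f\big(h_{\beta_f}-|x|\big).
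$$
Since $\widehat{V^0}=-2\Gamma/p^2$ for $p\ne0$,
$$
\int Y^1=\lambda\eps_0-\frac{\Gamma P_2}{12A}+\sum_fq_f\Big(\frac{\pi^2}3-\gamma_f^2\Big).
$$
The theorem now follows from Lemma \ref{lem:sum}, Proposition \ref{prop:det} and $\log\mu\simeq\frac12\log\hN$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the ADHM theory, $\Gamma=N_f\alpha_3/2$ and
$$
S=\frac{\Delta_3}{\pi N_f\tD_3\tD_4},\qquad
\eps_0=-\frac{N_f(\Delta_1^2+\Delta_2^2)}{24\Delta_1\Delta_2},\qquad
\mu=\pi^2\sqrt{2N_f\Pi\hN}.
$$
Substituting in \eqref{eq:eps} shows that the two definitions of $\hN$ agree. It remains to check that
\begin{equation}\label{eq:check}
\frac{6\pi AC_3}S=\sum_a\frac{\tilde{\mathfrak n}_a}{\tD_a},\qquad 3\pi C_1=\sum_a\tilde{\mathfrak n}_a\Big(\mathfrak c_aN_f+\frac{\mathfrak d_a}{N_f}\Big).
\end{equation}
All sides are linear in $\tilde{\mathfrak n}$. By symmetry, it suffices to consider two cases, in both of which $1-g=\frac12$.
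\begin{itemize}
\item For $\tilde{\mathfrak n}=(1,0,0,0)$, we have $q_f=q_\pm=0$, $P_1=\alpha_2\alpha_3$ and $P_2=\alpha_2\alpha_3(B-\alpha_1^2)$.
\item For $\tilde{\mathfrak n}=(0,0,1,0)$, we have $q_f=\frac12$, $q_+=N_f$, $q_-=0$, $P_1=\alpha_1\alpha_2$ and $P_2=\alpha_1\alpha_2(B-\alpha_3^2)$.
\end{itemize}
In each case \eqref{eq:check} follows by substitution, using $\sum_a\alpha_a^2+2B=4\pi^2$ and $2\pi B-A=\prod_{a<a'}(\alpha_a+\alpha_{a'})$.
\end{proof}

\end{document}
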